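# Baumslag's conjecture for right-angled Artin groups and virtually special groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaikin-Zapirain proved Baumslag's conjecture that the $\mathbb Q$-completion of a free group is residually torsion-free nilpotent. We prove this for every right-angled Artin group. More precisely, the Magnus map of its completion over any integral domain of characteristic zero is injective. We deduce that every virtually compact special group has a finite-index subgroup whose $\mathbb Q$-completion is residually torsion-free nilpotent. The passage to finite index is necessary, even for hyperbolic compact special groups.

## 1. Introduction

Let $K$ be an integral domain of characteristic zero, with fraction field $k$. A *$K$-group* is a group with powers $g^\alpha$, $\alpha\in K$, satisfying
$$g^1=g,\qquad g^{\alpha+\beta}=g^\alpha g^\beta,\qquad (g^\alpha)^\beta=g^{\alpha\beta},\qquad (hgh^{-1})^\alpha=hg^\alpha h^{-1},$$
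and $(gh)^\alpha=g^\alpha h^\alpha$ whenever $gh=hg$. Every group $G$ has a universal homomorphism to a $K$-group $G^K$, its *$K$-completion* [MR]. The $\mathbb Q$-groups are the groups in which roots exist and are unique. We abbreviate "residually torsion-free nilpotent" to RTFN.

Let $\Gamma$ be a finite simplicial graph with vertex set $V\neq\emptyset$. The right-angled Artin group $A_\Gamma$ is generated by $V$, with adjacent vertices commuting. Let $R$ be the $k$-algebra of formal power series in noncommuting variables $x_v$, $v\in V$, subject to $x_vx_w=x_wx_v$ for adjacent $v,w$. Let $\mathfrak m$ be its augmentation ideal. The binomial series makes $1+\mathfrak m$ a $K$-group, so there is a $K$-homomorphism, the *Magnus map*,
$$\mu\colon A_\Gamma^K\longrightarrow 1+\mathfrak m,\qquad v\longmapsto 1+x_v .$$

### Previous results

For $K=\mathbb Z$ the map $\mu$ is injective. This is due to Magnus for free groups, and to Droms [Dr] and Duchamp–Krob [DK] in general.

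Jaikin-Zapirain [J] proved that $\mu$ is injective when $A_\Gamma$ is free and $K$ is a binomial domain. Thus free $\mathbb Q$-groups are RTFN, as Baumslag had conjectured, and free $\mathbb Z_p$-groups of finite rank embed in free pro-$p$ groups. He also proved that $\mathbb Q$-completions of limit groups are RTFN. Jaikin-Zapirain and Morales [JM] extended the method to graphs of parafree groups with cyclic edge groups.

For chordal $\Gamma$, Casals-Ruiz, Duncan and Kazachkov [CDK] proved that $A_\Gamma^{\mathbb Z[t]}$ is fully residually $A_\Gamma$, and hence RTFN. No roots are adjoined in that case.

### New results

**Theorem A.** *For every finite graph $\Gamma$ and every integral domain $K$ of characteristic zero, $\mu$ is injective. Consequently:*

1. *$A_\Gamma^K$ is RTFN;*
2. *$A_\Gamma^{\mathbb Z_p}$ embeds in the pro-$p$ completion of $A_\Gamma$;*
3. *every finitely generated subgroup of $A_\Gamma^{\mathbb Q}$ embeds in the pro-$p$ completion of $A_\Gamma$ for almost all primes $p$.*

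A group is *compact special* if it is the fundamental group of a compact cube complex admitting a local isometry to the Salvetti complex $S_\Gamma$ of some $A_\Gamma$ [HW].

**Theorem B.** *Every virtually compact special group has a finite-index subgroup $H$ such that $H^{\mathbb Q}$ embeds in $A_\Gamma^{\mathbb Q}$ for some finite graph $\Gamma$. In particular, $H^{\mathbb Q}$ is RTFN.*

By Agol's theorem [A], this applies to every hyperbolic group acting properly and cocompactly on a CAT(0) cube complex. These include all closed hyperbolic 3-manifold groups. The passage to a subgroup cannot be omitted:

**Theorem C.** *Every closed hyperbolic 3-manifold group has a compact special subgroup $H$ of finite index such that $H^{\mathbb Q}$ is not RTFN.*

The edgeless case of Theorem A recovers Theorem 1.1, Corollary 1.3 and the Magnus embedding theorem of [J]. The methods of [J, JM] work inside free pro-$p$ groups. Finitely generated nonabelian subgroups of these have positive first $L^2$-Betti number [J, §3.5]. This excludes nonabelian $A_\Gamma$ with $\Gamma$ connected, and all closed hyperbolic 3-manifold groups.

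### Method

We build $A_\Gamma^K$ by extensions of centralizers, following the scheme of [B, MR, CDK]. We recognize each amalgam by means of cocycles, an idea related to the criterion of Lewin used in [J]. Our cocycles are Fox derivatives with values in series with well-ordered support, in the tradition of Hahn, Malcev, Neumann and Dubrovin. The new ingredient is a summation procedure for these series, which shows that the cocycles factor through $\mu$. We use neither $L^2$-Betti numbers nor the free case.

Unipotent algebraic groups over $k$ are $k$-groups, with $u^\alpha=\exp(\alpha\log u)$ polynomial in $\alpha$. We often use that a polynomial identity in $\alpha$ holds once it holds for all positive integers.

## 2. Summing series with well-ordered support

Fix a translation-invariant total order on $(k,+)$. For $0\le r\le\infty$, order $k^r$ by the first differing coordinate. Here $k^\infty$ consists of all sequences. Let $T_r$ be the group of maps
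$$u(y)_i=y_i+\ell_i(y_1,\dots,y_{i-1}),\qquad \ell_i\text{ affine}.$$
It preserves the order. It is unipotent for finite $r$, and $T_\infty=\varprojlim T_r$. Each $u^\alpha$ fixes $\operatorname{Fix}u$ pointwise.

For $X\subseteq k^r$, let $\mathcal H(X)$ be the space of functions $k^r\to k$ whose support is a well-ordered subset of $X$. Put $(uf)(y)=f(u^{-1}y)$.

**Lemma 2.1.** *Suppose that $uX=X$ and $u$ has no fixed point in $X$. Then $u-1$ is bijective on $\mathcal H(X)$, and $(u-1)^{-1}f$ is supported in $\bigcup_{n\in\mathbb Z}u^n\operatorname{supp}f$.*

*Proof.* If $uf=f\ne0$, then $u$ fixes $\min\operatorname{supp}f$. So $u-1$ is injective.

Split $X$ into the invariant sets on which $uy>y$ and $uy<y$. On these, the inverse is respectively
$$-\sum_{n\ge0}u^nf\qquad\text{and}\qquad\sum_{n\ge1}u^{-n}f. \tag{1}$$
We check the first sum; the second is symmetric. It is finite at each $y$, because $u^{-n}y$ is strictly decreasing. Any sequence $u^{n_j}y_j$ with $n_j\geq0$ and $y_j\in\operatorname{supp}f$ has a subsequence on which both $n_j$ and $y_j$ are nondecreasing. That subsequence is nondecreasing, so the support of the sum is well-ordered. ∎

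### 2.1. Functions of $u$

Let $k[t^k]$ be the group algebra of $(k,+)$, with basis $t^\alpha$. Its fraction field $\mathcal F$ lies in the Hahn field $k((t^k))$ of series with well-ordered support. It also embeds in $k((s))$ by $t^\alpha\mapsto e^{\alpha s}$. The derivation $\theta\colon t^\alpha\mapsto\alpha t^\alpha$ corresponds to $d/ds$. Put
$$\mathcal O=\mathcal F\cap k[[s]],\qquad \mathcal L=k[t^k][(t-1)^{-1}].$$
Both rings are $\theta$-stable. For $F\in\mathcal O$, write $F(1)$ for its constant term in $s$.

For $u\in T_r$, Lemma 2.1 makes $\mathcal H(k^r\setminus\operatorname{Fix}u)$ an $\mathcal L$-module, with $t^\alpha$ acting as $u^\alpha$. For $F\in\mathcal L\cap\mathcal O$, define $F(u)$ on
$$\mathcal H(k^r)=\mathcal H(k^r\setminus\operatorname{Fix}u)\oplus\mathcal H(\operatorname{Fix}u)$$
by this action on the first summand and by the scalar $F(1)$ on the second. The map $F\mapsto F(u)$ is a ring homomorphism. The main example is
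$$E_\alpha=\frac{t^\alpha-1}{t-1}.$$

### 2.2. Finite dimension

Let $r<\infty$, and let $\mathrm{Pol}_d$ be the space of polynomials of degree at most $d$ on $k^r$. The group $T_r$ acts on its dual by $(u\lambda)(\varphi)=\lambda(\varphi\circ u)$. The semidirect product $\mathrm{Pol}_d^*\rtimes T_r$ is unipotent.

**Proposition 2.2.** *There are a subspace $\mathcal R_r\subseteq\mathcal H(k^r)$ and a $T_r$-invariant linear functional $\int$ on it with the following properties.*

1. *$\mathcal R_r$ contains the finitely supported functions, on which $\int$ is the sum of the values.*
2. *$\mathcal R_r$ is stable under all $F(u)$ and under multiplication by polynomials.*
3. *The formula $(f,u)^\alpha=(E_\alpha(u)f,u^\alpha)$ makes $\mathcal R_r\rtimes T_r$ a $k$-group. The maps $\iota_d(f)(\varphi)=\int\varphi f$ induce $k$-homomorphisms to the groups $\mathrm{Pol}_d^*\rtimes T_r$, and these separate points.*

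*Proof.* **A Leibniz rule.** On $\mathrm{Pol}_d$ write $\varphi\circ u^\alpha=e^{\alpha\nu}\varphi$ with $\nu$ nilpotent, and put $\varphi_j=\nu^j\varphi/j!$. We claim that
$$\varphi\cdot F(u)f=\sum_j(\theta^jF)(u)(\varphi_jf). \tag{2}$$
On $\operatorname{Fix}u$ this holds because $\varphi_j$ vanishes there for $j>0$.

Put $\mathcal H'=\mathcal H(k^r\setminus\operatorname{Fix}u)$. By the Leibniz rule for $\theta$, the formula
$$(F\lambda)(\varphi)=\sum_j(\theta^jF)\,\lambda(\varphi_j)$$
makes $\operatorname{Hom}_k(\mathrm{Pol}_d,\mathcal H')$ an $\mathcal L$-module. The map $f\mapsto(\varphi\mapsto\varphi f)$ is $k[t^k]$-linear, since $\varphi\cdot u^\alpha f=u^\alpha((\varphi\circ u^\alpha)f)$. A $k[t^k]$-linear map between $\mathcal L$-modules is $\mathcal L$-linear. This proves (2).

**Summing the last coordinate.** Let $r\geq1$. For $y\in k^{r-1}$ put
$$f_y=\sum_{q\in k}f(y,q)t^q\in k((t^k)).$$
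Call $f$ *summable* if every $f_y$ lies in $\mathcal O$. In that case define $If\in\mathcal H(k^{r-1})$ by $(If)(y)=f_y(1)$. Multiplication by the last coordinate $q$ acts on $f_y$ as $\theta$. So multiplication by polynomials preserves summability.

Let $\bar u\in T_{r-1}$ be induced by $u$. We claim that $F(u)$ preserves summability and that
$$I(F(u)f)=F(\bar u)\,If. \tag{3}$$
If $\bar uy=y$, then $u$ translates the fibre over $y$ by some $\ell\in k$. So $F(u)$ multiplies $f_y$ by $F(t^\ell)$, read as $F(1)$ if $\ell=0$. This element lies in $\mathcal O$ and has constant term $F(1)$, as required.

Now consider summable functions supported over the points moved by $\bar u$. Each $u^\alpha$ preserves this space, and $Iu^\alpha=\bar u^\alpha I$. The projection of a well-ordered support is well-ordered. Hence each fibre of the sums (1) is a *finite* sum of translates of fibres of $f$, and $(u-1)^{-1}$ also preserves this space. The space is therefore an $\mathcal L$-module on which $I$ is $\mathcal L$-linear. This proves (3).

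**Iterating.** Put $\mathcal R_0=k$ and
$$\mathcal R_r=\{f\text{ summable}: I(\varphi f)\in\mathcal R_{r-1}\text{ for all polynomials }\varphi\},\qquad \int f=I^rf.$$
Property 1 is clear. By induction, (2) and (3) give property 2 and
$$\int F(u)f=F(1)\int f. \tag{4}$$

Suppose that $\int\varphi f=0$ for all $\varphi$. By induction on $r$, we have $I(q^jf)=0$ for all $j$. Thus all Taylor coefficients of every $f_y\in k[[s]]$ vanish, and $f=0$. So the maps $\iota_d$ separate points.

By (2) and (4), $\iota_d$ is equivariant, and $\iota_d(E_\alpha(u)f)$ is obtained from $\iota_d(f)$ by applying the power series $(e^{\alpha s}-1)/(e^s-1)$ evaluated at the transpose of $\nu$. This is polynomial in $\alpha$. Hence the identity
$$(\iota_df,u)^\alpha=(\iota_d(E_\alpha(u)f),u^\alpha),$$
which holds for positive integers, holds for all $\alpha$. Thus $\mathcal R_r\rtimes T_r$ is a $k$-subgroup of $\prod_d(\mathrm{Pol}_d^*\rtimes T_r)$ with the stated powers. ∎

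### 2.3. Infinite dimension

Call $Y\subseteq k^\infty$ *tame* if it is covered by the images of finitely many maps $k^m\to k^\infty$, $m<\infty$, with polynomial coordinates. For two such maps $p,p'$, Hilbert's basis theorem shows that the system $p_i(a)=p'_i(b)$, $i\geq1$, is equivalent to a finite subsystem. So the projection $\pi_r\colon k^\infty\to k^r$ is injective on a tame set for all large $r$.

Call $f\in\mathcal H(k^\infty)$ tame if its support is tame. Its pushforward $\pi_rf\in\mathcal H(k^r)$ is then defined for all large $r$, and is nonzero for large $r$ if $f\neq0$.

**Lemma 2.3.** *If $f$ is tame and $u\in T_\infty$, then $F(u)f$ is tame, and $\pi_r(F(u)f)=F(u)\pi_rf$ for all large $r$.*

*Proof.* The set $Y=\bigcup_{\alpha\in k}u^\alpha\operatorname{supp}f$ is tame and contains the support of $F(u)f$. For large $r$, the map $Y\to\pi_rY$ is an order isomorphism commuting with all $u^\alpha$. It therefore respects the definition of $F(u)$. ∎

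## 3. Cocycles that factor through the Magnus map

Write $A=A_\Gamma$ and $P=A^K$. By [Dr, DK], $\mu$ is injective on $A$, so we regard $A$ as a subgroup of $P$.

For $\Delta\subseteq V$, let $P_\Delta$ be the $K$-subgroup generated by $\Delta$. Let $\rho_\Delta\colon P\to P_\Delta$ be the $K$-retraction killing the other vertices. Then
$$\rho_\Delta\rho_\Theta=\rho_{\Delta\cap\Theta},\qquad P_\Delta\cap P_\Theta=P_{\Delta\cap\Theta}.$$
Under $\mu$, the map $\rho_\Delta$ corresponds to setting $x_v=0$ for $v\notin\Delta$.

Let $\operatorname{lk}v$ be the set of neighbours of $v$, and put $\Delta^\perp=\{v:\Delta\subseteq\operatorname{lk}v\}$. Write $\Delta\perp\Theta$ if $\Theta\subseteq\Delta^\perp$. In that case the two sets are disjoint, and $P_{\Delta\cup\Theta}=P_\Delta\times P_\Theta$. Indeed, the axioms imply that centralizers are $K$-subgroups, and that so is the product of two commuting $K$-subgroups.

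For each $v\in V$, let $P$ act on a copy of $1+\mathfrak m$ by
$$g\cdot y=\mu(g)\,y\,\mu(\rho_{\operatorname{lk}v}g)^{-1}.$$
Denote the point $1$ in this copy by $o_v$. Thus
$$go_v=o_v\iff \mu(g)=\mu(\rho_{\operatorname{lk}v}g). \tag{5}$$
List the nonconstant monomials in order of nondecreasing degree. This identifies $1+\mathfrak m$ with $k^\infty$, and its reduction modulo $\mathfrak m^n$ with some $k^{r(n)}$. The action is then a $K$-homomorphism $P\to T_\infty$ which kills $\ker\mu$.

Send $v$ to $(\delta_{o_v},v)$ and every other vertex $w$ to $(0,w)$ in $\mathcal R_{r(n)}\rtimes T_{r(n)}$. The relations of $A$ hold, because $\operatorname{lk}v$ fixes $o_v$. By Proposition 2.2, we obtain a $K$-homomorphism on $P$, written $g\mapsto(c_{v,n}(g),g)$.

For each $g\in P$ there is a unique tame function $c_v(g)$ such that
$$\pi_{r(n)}c_v(g)=c_{v,n}(g)\qquad\text{for all large }n.$$
Indeed, such a function exists for $g\in V$. By Lemma 2.3, its existence is preserved under products and $K$-powers, with
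$$c_v(gh)=c_v(g)+g\,c_v(h),\qquad c_v(g^\alpha)=E_\alpha(g)c_v(g). \tag{6}$$
In particular, $c_v$ vanishes on $P_{V\setminus\{v\}}$.

Let $\partial_v$ be the derivation of $R$ that multiplies each monomial by its degree in $x_v$.

**Lemma 3.1.**

1. *If $\mu(g)=1$, then $c_v(g)=0$.*
2. *If $c_{v,n}(g)=0$, then $\partial_v\mu(g)\in\mathfrak m^{n+1}$.*
3. *If $c_v(g)=0$, then $\mu(g)=\mu(\rho_{V\setminus\{v\}}g)$.*

*Proof.* (1) Every $K$-homomorphism $f$ from $P$ to a group of unitriangular matrices over $k$ factors through $\mu$, by the substitution $x_w\mapsto f(w)-1$. Every unipotent algebraic group embeds in such a group. So Proposition 2.2(3) gives $c_{v,n}(g)=0$ for all $n$.

(2) Put $\varepsilon=x_v(1+x_v)^{-1}$. The formula $\Phi(y)=y\varepsilon y^{-1}$ defines a polynomial map $k^{r(n)}\to R/\mathfrak m^{n+1}$. Since $\mu(P_{\operatorname{lk}v})$ commutes with $\varepsilon$, we have $\Phi(g\cdot y)=\mu(g)\Phi(y)\mu(g)^{-1}$. Hence
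$$e(g)=\int\Phi\,c_{v,n}(g)\qquad\text{and}\qquad e'(g)=\partial_v\mu(g)\cdot\mu(g)^{-1}$$
are cocycles for the conjugation action on $R/\mathfrak m^{n+1}$. They agree on $V$, and both $e(g^\alpha)$ and $e'(g^\alpha)$ are polynomial in $\alpha$. The set on which they agree is thus a $K$-subgroup containing $V$. So $e=e'$, which gives (2).

(3) By (2), $\partial_v\mu(g)=0$. Since $k$ has characteristic zero, $\mu(g)$ does not involve $x_v$. ∎

## 4. Proof of Theorem A

Consider subgroups $A\le G\le P$ that are invariant under all $\rho_\Delta$. Put $G_\Delta=G\cap P_\Delta=\rho_\Delta(G)$. We use three terms relative to $G$.

* An element $g\in G$ is *complete* if $g^\alpha\in G$ for all $\alpha\in K$.
* An element of $G_\Delta$ is *$\Delta$-full* if it is not conjugate in $G$ into $G_{\Delta'}$ for any $\Delta'\subsetneq\Delta$.
* A subgroup $D$ is *split* if it is conjugate in $G$ into $G_\Delta\times G_\Theta$ for some $\Delta\perp\Theta$ with $\rho_\Delta(D)\ne1\ne\rho_\Theta(D)$.

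Call such a group $G$ *admissible* if:

* **(A1)** $\mu$ is injective on $G$;
* **(A2)** $\operatorname{supp}c_v(g)\subseteq Go_v$ for all $g\in G$ and $v\in V$;
* **(A3)** every subgroup $D\cong\mathbb Z^2$ of $G$ is split or consists of complete elements.

The group $A$ is admissible. We have noted (A1), and (A2) follows from (6). For (A3) we use the centralizer theorem [S]. Up to conjugacy, a nontrivial element of $A$ has the form $u_1^{n_1}\cdots u_m^{n_m}$, with $n_i\neq0$ and $1\ne u_i\in A_{\Delta_i}$, where $\Delta_i\perp\Delta_j$ for $i\neq j$. Its centralizer is
$$\langle u_1\rangle\times\dots\times\langle u_m\rangle\times A_{(\bigcup\Delta_i)^\perp}.$$
Any $\mathbb Z^2$ containing this element is split by $\Delta_1$ and $\Delta_1^\perp$.

A union of a chain of admissible groups is admissible.

**Lemma 4.1.** *Suppose $G$ satisfies (A1) and (A2), and let $z$ be $\Delta$-full. Then $z$ has no fixed point in $Go_v$ for $v\notin\Delta^\perp$, and $C_G(z)\le G_\Delta\times G_{\Delta^\perp}$.*

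*Proof.* If $z$ fixes $go_v$, then $g^{-1}zg\in G_{\operatorname{lk}v}$ by (5) and (A1). Applying $\rho_\Delta$ shows that $z$ is conjugate into $G_{\Delta\cap\operatorname{lk}v}$. Hence $v\in\Delta^\perp$.

Let $g\in C_G(z)$ and $v\notin\Delta\cup\Delta^\perp$. Then
$$(z-1)c_v(g)=(g-1)c_v(z)=0.$$
By (A2) and Lemma 2.1, $c_v(g)=0$. By Lemma 3.1(3) and (A1), $g\in G_{V\setminus\{v\}}$. Intersecting over these $v$ gives the claim. ∎

**Proposition 4.2.** *Let $G\ne P$ be admissible. There are a nonempty $\Lambda\subseteq V$ and a nontrivial locally cyclic subgroup $Z\le G_\Lambda$ with the following properties. Let $B$ be the $K$-subgroup generated by $Z$, and put*
$$C=G_{\Lambda^\perp},\qquad S=Z\times C,\qquad M=B\times C,\qquad G'=\langle G,B\rangle.$$
*Then $G'$ is admissible, $G'\neq G$, and $G'=G*_SM$. Moreover,*
$$G'_\Delta=G_\Delta\ \text{ if }\Delta\not\supseteq\Lambda,\qquad G'_\Delta=\langle G_\Delta,B\rangle\ \text{ if }\Delta\supseteq\Lambda. \tag{7}$$

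*Proof.* Choose $\Lambda$ minimal with $P_\Lambda\not\le G$. Then $G_\Lambda$ is not a $K$-subgroup, so it contains an element $a$ that is not complete. Since $P_\Delta\le G$ for all $\Delta\subsetneq\Lambda$, the element $a$ is $\Lambda$-full. Put $V'=V\setminus\Lambda^\perp$, and note that $\Lambda\subseteq V'$.

**Step 1: the edge group.** For $v\in V'$, Lemmas 2.1 and 4.1 give a tame $\xi_v\in\mathcal H(Go_v)$ with $c_v(a)=(a-1)\xi_v$. Define
$$d_v(g)=c_v(g)-(g-1)\xi_v\qquad(g\in P).$$
This cocycle satisfies both identities in (6) and vanishes on $\ker\mu$. For $g\in G$, the function $d_v(g)$ is supported in $Go_v$. Put
$$S=\{g\in G:d_v(g)=0\text{ for all }v\in V'\}.$$
This is a subgroup containing $a$.

If $g\in G$ commutes with $a$, then $(a-1)d_v(g)=0$, so $g\in S$. Thus $C\le S$. For $v\in V'\setminus\Lambda$ we have $\xi_v=0$. So Lemma 3.1(3) and (A1) give $S\le G_\Lambda\times C$. Therefore $S=Z\times C$, where $Z=S\cap G_\Lambda$.

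**Step 2: $Z$ is locally cyclic.** Let $Z_0\le Z$ be finitely generated and contain $a$. There is $n_0\geq1$ such that
$$c_{v,n}(g)=(g-1)\pi_{r(n)}\xi_v\qquad(v\in\Lambda,\ n\ge n_0)$$
for each $g$ in a finite generating set of $Z_0$. Both sides are cocycles, so this holds for all $g\in Z_0$.

Suppose $g\in Z_0$ and $\mu(g)\in1+\mathfrak m^n$ with $n\ge n_0$. Then $g$ acts trivially on $k^{r(n)}$, so $c_{v,n}(g)=0$ for $v\in\Lambda$. By Lemma 3.1(2), $\sum_{v\in\Lambda}\partial_v\mu(g)\in\mathfrak m^{n+1}$. The degree $n$ part of this sum is $n$ times that of $\mu(g)$. Thus $\mu(g)\in1+\mathfrak m^{n+1}$, and iteration gives $g=1$. So $Z_0$ embeds in $(1+\mathfrak m)/(1+\mathfrak m^{n_0})$ and is torsion-free nilpotent.

Suppose $Z_0$ is not cyclic. Then $a$ lies in a subgroup $D\cong\mathbb Z^2$ of $Z_0$. Indeed, if $a$ is not central, adjoin a nontrivial central element. If $a$ is central, adjoin an element of infinite order modulo $\langle a\rangle$.

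By (A3), $D$ is split by some $\Delta\perp\Theta$. Applying $\rho_\Lambda$, we see that $a$ is conjugate in $G$ into $P_{\Delta\cap\Lambda}\times P_{\Theta\cap\Lambda}$. The two index sets are disjoint, and they are nonempty because $\rho_\Delta(D)$ and $\rho_\Theta(D)$ are nontrivial. Both are therefore proper subsets of $\Lambda$, and this product is a $K$-subgroup contained in $G$. This contradicts the choice of $a$.

It follows that $B=\{z^\alpha:z\in Z,\ \alpha\in K\}$ is abelian and $B\not\le G$. Since $\log\mu(z^\alpha)=\alpha\log\mu(z)$, the map $\mu$ is injective on $B$. The retractions then show that it is injective on $M$. For $v\in V'$, the cocycle $d_v$ vanishes on $M$.

If $\Delta\not\supseteq\Lambda$, then $\rho_\Delta(B)\le P_{\Delta\cap\Lambda}\le G$. Otherwise $\rho_\Delta$ fixes $B$. So $G'$ is invariant under the retractions, and (7) holds.

**Step 3: the amalgam and (A1).** Let $v\in V'$. By (5) and (7), any $h\in G'$ fixing $o_v$ satisfies $\mu(h)\in\mu(G)$. Hence, for $p,p'\in G'$,
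$$\mu(pG)\ne\mu(p'G)\quad\Longrightarrow\quad pGo_v\cap p'Go_v=\emptyset. \tag{8}$$

Suppose that $G*_SM\to\mu(G')$ has nontrivial kernel. The map is injective on both vertex groups, so the kernel acts freely on the Bass–Serre tree. The quotient graph therefore contains an embedded cycle. Its vertices are cosets of $\mu(G)$ and $\mu(M)$, and its edges are cosets of $\mu(S)$. Reading around the cycle gives
$$\mu(g_1m_1\cdots g_lm_l)=1,\qquad l\ge1,\quad g_i\in G\setminus S,\quad m_i\in M\setminus S.$$
Here the cosets $\mu(p_iG)$, with $p_i=g_1m_1\cdots g_{i-1}m_{i-1}$, are pairwise distinct.

Since $d_v$ vanishes on $\ker\mu$ and on $M$, we obtain
$$0=\sum_{i=1}^lp_i\,d_v(g_i)\qquad(v\in V').$$
By (8) the summands have disjoint supports. Thus $d_v(g_1)=0$ for all $v\in V'$, contradicting $g_1\notin S$. This proves that $G'=G*_SM$ and that $G'$ satisfies (A1).

The same computation applies to any reduced word $m_0g_1m_1\cdots g_lm_l$ with $l\geq1$, since its path in the tree is embedded. It gives
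$$\{g\in G':d_v(g)=0\text{ for all }v\in V'\}=M. \tag{9}$$

**Step 4: (A2).** For $b\in B$ we have $c_v(b)=(b-1)\xi_v$ if $v\in V'$, and $c_v(b)=0$ if $v\in\Lambda^\perp$. These functions are supported in $G'o_v$. Now use (6).

**Step 5: (A3).** Let $D\cong\mathbb Z^2$ be a subgroup of $G'$. If $D$ is conjugate into $G$, use (A3) for $G$. If it is conjugate into $M$, then it is conjugate into $B$, or conjugate into $C\le G$, or split. Elements of $B$ are complete in $G'$, so (A3) holds in each case.

Suppose now that $D$ fixes no vertex of the tree and is not split. Then $D$ acts by translations on a line, with nontrivial kernel. After conjugation, $D$ contains some $1\ne z\in Z\times C$. Choose $\Delta\subseteq\Lambda\cup\Lambda^\perp$ minimal such that $z$ is conjugate in $G'$ into $G'_\Delta$.

By Lemma 4.1 for $G'$, the group $D$ is conjugate into $G'_\Delta\times G'_{\Delta^\perp}$, and $\rho_\Delta(D)\ne1$. As $D$ is not split, it is conjugate into $G'_\Delta\le G'_\Lambda\times C$. Since it is not conjugate into $G$, we have $\rho_\Lambda(D)\ne1$ and, by (7), $\Delta\supseteq\Lambda$. Using again that $D$ is not split, we get $\rho_{\Lambda^\perp}(D)=1$.

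Thus $z\in Z$. By minimality $\Delta=\Lambda$, so $z$ is $\Lambda$-full in $G'$. For $g\in D$ and $v\in V'$, we have $(z-1)d_v(g)=0$ and $d_v(g)\in\mathcal H(G'o_v)$. Lemmas 4.1 and 2.1 give $d_v(g)=0$. By (9), $D\le M$, a contradiction. ∎

**Proof of Theorem A.** Start with $A$, apply Proposition 4.2 repeatedly, and take unions at limit ordinals. The resulting strictly increasing chain of admissible subgroups must reach $P$. So $\mu$ is injective.

Assertion 1 follows because the groups $(1+\mathfrak m)/(1+\mathfrak m^n)$ are torsion-free nilpotent.

The elements of $1+\mathfrak m$ with coefficients in $\mathbb Z_p$ form a pro-$p$ group, whose $p$-adic powers are given by the binomial series. So for $K=\mathbb Z_p$, the map $\mu$ factors through the pro-$p$ completion of $A$. This gives assertion 2.

A finitely generated subgroup of $A^{\mathbb Q}$ lies in the image of $A^{\mathbb Z[1/m]}$ for some $m$. The Magnus maps are compatible and injective, so $A^{\mathbb Z[1/m]}$ embeds in $A^{\mathbb Q}$, and also in $A^{\mathbb Z_p}$ when $p\nmid m$. This gives assertion 3. ∎

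Assertion 1 extends to infinite graphs, by retracting onto finite induced subgraphs.

## 5. Saturated subgroups

From now on $K=\mathbb Q$. An inclusion of groups need not induce an inclusion of $\mathbb Q$-completions. We give a condition under which it does.

A subgroup $H$ of an admissible group $G$ is *saturated* if
$$gx^nyg^{-1}\in H\quad\Longrightarrow\quad gxg^{-1}\in H$$
for all $g\in G$, $n\ge1$, $x\in G_\Delta$ and $y\in G_\Theta$ with $\Delta\perp\Theta$. Taking $\Delta=V$ and $\Theta=\emptyset$ shows that $H$ is closed under taking roots in $G$. Conjugates and intersections of saturated subgroups are saturated.

**Lemma 5.1.** *With this notation, $C_G(x^ny)\le C_G(x)$. Moreover, $G_\Psi$ is saturated for every $\Psi\subseteq V$.*

*Proof.* For the first claim we may take $n=1$, by uniqueness of roots. Choose $\Xi\subseteq\Delta\cup\Theta$ minimal such that $xy$ is conjugate into $G_\Xi$. Applying $\rho_{\Delta\cup\Theta}$, we may take the conjugator in $G_\Delta\times G_\Theta$. So, after conjugating and shrinking $\Delta$ and $\Theta$, the element $xy$ is $(\Delta\cup\Theta)$-full. By Lemma 4.1, its centralizer lies in $G_\Delta\times G_\Theta\times G_{(\Delta\cup\Theta)^\perp}$, and hence centralizes $x$.

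Now suppose $gx^nyg^{-1}\in G_\Psi$, and put $\rho=\rho_\Psi$. Then $h=\rho(g)^{-1}g$ conjugates $x^ny$ to $\rho(x)^n\rho(y)$. So does $h'=\rho_{\Delta\cup\Theta}(h)\in G_\Delta\times G_\Theta$, which therefore conjugates $x$ to $\rho(x)$. By the first claim, $h'^{-1}h$ centralizes $x$. Thus $hxh^{-1}=\rho(x)$, which says that $\rho$ fixes $gxg^{-1}$. ∎

**Theorem 5.2.** *If $H$ is saturated in $A$, then $H^{\mathbb Q}\to A^{\mathbb Q}$ is injective.*

*Proof.* Put $L=H^{\mathbb Q}$. For admissible $G$, a *$G$-model* is a set $X$ with a free left $L$-action and a commuting right $G$-action, such that all $G$-stabilizers on $\Omega=L\backslash X$ are saturated in $G$. The set $L\times_HA$ is an $A$-model. We show that every $G$-model $X$ extends to a $G'$-model, where $G'=G*_SM$ is as in Proposition 4.2.

**Extending the action.** Suppose $\chi\in X$ lies over a point of $\Omega$ fixed by $Z$. Then $\chi z=\sigma(z)\chi$ for a homomorphism $\sigma\colon Z\to L$. As $B=Z\otimes\mathbb Q$, we may set $\chi z^q=\sigma(z)^q\chi$ for $q\in\mathbb Q$. This action commutes with $L$ and $C$. It extends the $S$-action on these points to an $M$-action, and $B$ fixes their images in $\Omega$.

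Let $Y_0$ be the rest of $X$. Induce alternately to $M$ and to $G$:
$$Y_{j+1}=(Y_j\times_SM)\setminus Y_j\quad(j\text{ even}),\qquad Y_{j+1}=(Y_j\times_SG)\setminus Y_j\quad(j\text{ odd}).$$
On $X'=X\sqcup Y_1\sqcup Y_2\sqcup\cdots$ we obtain actions of $G$ and $M$ that agree on $S$. They give a $G'$-action commuting with the free $L$-action. Put $\Omega'=L\backslash X'$. By construction,
$$Y_j(M\setminus S)\subseteq Y_{j+1}\quad(j\text{ even}),\qquad Y_j(G\setminus S)\subseteq Y_{j+1}\quad(j\text{ odd}). \tag{10}$$

**Stabilizers in $G$ and $M$.** If a stabilizer $G_\omega$ is saturated, then $S_\omega=Z_\omega\times C_\omega$. Here $Z_\omega$ is $1$ or $Z$, because $Z$ is locally cyclic. The group $C_\omega=G_\omega\cap C$ is saturated in $G$ by Lemma 5.1. Over $Y_0$ we thus have $S_\omega=C_\omega$.

Inducing an action replaces stabilizers by conjugates. An $M$-conjugate of a subgroup of $C$ is a $C$-conjugate. A $G$-conjugate of such a subgroup is killed by $\rho_\Lambda$, so it meets $Z$ trivially. By induction on $j$, every point over $Y_j$ has $S_\omega=C_\omega$ saturated in $G$. Consequently, for all $\omega\in\Omega'$,
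$$G_\omega\text{ is saturated in }G,\qquad M_\omega\text{ equals }C_\omega\text{ or }B\times C_\omega. \tag{11}$$

**Stabilizers in $G'$.** Suppose $\omega x^ny=\omega$, where $\omega\in\Omega'$, $x\in G'_\Delta$, $y\in G'_\Theta$ and $\Delta\perp\Theta$. We must show that $\omega x=\omega$.

It suffices to treat $\Theta\not\supseteq\Lambda$. Indeed, otherwise $\Delta\not\supseteq\Lambda$. Exchanging the two factors then gives $\omega y=\omega$, and we are reduced to the case $\Theta=\emptyset$.

So $y\in G_\Theta$, by (7). If $\Delta\not\supseteq\Lambda$, then $x\in G_\Delta$ and (11) applies. Assume $\Delta\supseteq\Lambda$. Then $y\in C$, and $G'_\Delta=\langle G_\Delta,B\rangle$ centralizes $y$. Conjugating in this group and moving $\omega$ accordingly, we reach one of three cases.

* *$x\in G_\Delta$.* Apply (11).

* *$x=bc$, with $b\in B$ and $c\in C\cap G_\Delta$.* By (11), both $b$ and $c^ny$ fix $\omega$. Since $G_\omega$ is saturated, $c$ fixes $\omega$ too.

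* *$x=g_1b_1\cdots g_lb_l$, with $l\geq1$, $g_i\in G_\Delta\setminus S$ and $b_i\in B\setminus Z$.* Absorb $y$ into the last letter of $x^ny$. Applying the letters successively to $\omega$ gives a closed path whose steps alternate between $G\setminus S$ and $M\setminus S$. By (10), a point of this path over $Y_j$ would have a neighbour on the path over $Y_{j+1}$. As the path is finite, it has no such point. So all its points are fixed by $B$. With $\bar x=g_1\cdots g_l\in G_\Delta$, we get $\omega\bar x^ny=\omega$ and $\omega x=\omega\bar x$. By (11), $\omega\bar x=\omega$.

Thus $X'$ is a $G'$-model.

**Conclusion.** Follow the chain from $A$ to $P$, taking unions of models at limit ordinals. We obtain a $P$-model containing $L\times_HA$. Let $\chi_0=[1,1]$, and let $P_0\le P$ be the stabilizer of its $L$-orbit. This subgroup contains $H$ and is closed under roots, so it contains the image of $L\to P$.

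The equation $\chi_0p=\sigma(p)\chi_0$ defines a homomorphism $\sigma\colon P_0\to L$ extending the canonical map $H\to L$. By the universal property, the composite $L\to P_0\to L$ is the identity. ∎

## 6. Proof of Theorem B

Let $X\to S_\Gamma$ be a local isometry with $X$ compact and connected. By Theorems A and 5.2, it suffices to find a finite cover $Y\to X$ whose fundamental group is a saturated subgroup of some right-angled Artin group.

**The cover.** By canonical completion [HW, Proposition 6.5], the map $X\to S_\Gamma$ lifts to an embedding in a finite cover of $S_\Gamma$. Let $N_0$ be a finite-index normal subgroup of $A=A_\Gamma$ contained in the group of that cover. Put
$$N=\bigcap_{\Delta\subseteq V}(\rho_\Delta|_A)^{-1}(N_0),\qquad \bar A=A/N.$$
Then $N\le N_0$ is normal, has finite index, and is invariant under every $\rho_\Delta$. (Such invariant subgroups are also used in [Mi].) The retractions descend to $\bar A$, so the images $\bar A_\Delta$ of the subgroups $A_\Delta$ satisfy
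$$\bar A_\Delta\cap\bar A_\Theta=\bar A_{\Delta\cap\Theta}. \tag{12}$$
Let $\widehat S$ be the cover corresponding to $N$, with vertex set $\bar A$. Let $Y\subseteq\widehat S$ be a component of the preimage of the embedded copy of $X$. It is a locally convex subcomplex and a finite cover of $X$.

**A new graph.** Let $\Gamma'$ have vertices $(v,q\bar A_{\operatorname{lk}v})$, for $v\in V$ and $q\in\bar A$. Call $v$ the *type* of this vertex. Join two vertices exactly when their types are adjacent in $\Gamma$.

Label the edge from $q$ to $qv$ in $\widehat S$ by $(v,q\bar A_{\operatorname{lk}v})$. Opposite edges of a square have equal labels, so this defines a cubical map $\widehat S\to S_{\Gamma'}$. Its composite with the map $S_{\Gamma'}\to S_\Gamma$ given by types is a covering. Hence it embeds each vertex link as a full subcomplex, and is a local isometry.

Thus $H=\pi_1Y$ embeds in $A'=A_{\Gamma'}$. The universal cover $\widetilde Y$ is an $H$-invariant convex subcomplex of $\widetilde S_{\Gamma'}$ containing the vertex $1$.

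**Saturation.** Suppose $h=gx^nyg^{-1}\in H$, where $1\neq x\in A'_\Delta$, $y\in A'_\Theta$ and $\Delta\perp\Theta$ in $\Gamma'$. Changing $g$, we may take $x$ and $y$ to be cyclically reduced words. Put $w=x^ny$. The path through $g$ labelled $\cdots ww\cdots$ is an $h$-invariant combinatorial geodesic.

Every hyperplane $\mathfrak h$ crossing this geodesic meets $\widetilde Y$. Otherwise it separates $\widetilde Y$ from a subray. Then infinitely many distinct hyperplanes $h^j\mathfrak h$ separate $\widetilde Y$ from $g$, which is impossible.

The combinatorial nearest-point projection to $\widetilde Y$ therefore takes the geodesic to a path crossing the same hyperplanes in the same directions. That path has the same label. Let $g'$ be the projection of $g$. The projection commutes with $h$, so $hg'=g'w$. Hence $w$ labels a closed path in $Y$ based at the image $q$ of $g'$.

Let $\bar x,\bar y\in\bar A$ be obtained by replacing letters by their types. Let $\Delta_0\subseteq V$ be the set of types occurring in $x$. Then
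$$\bar x\in\bar A_{\Delta_0},\qquad \bar y\in\bar A_{\Delta_0^\perp},\qquad \bar x^n\bar y=1.$$
We claim that $\bar x=1$. For $n=1$ this follows from (12).

For $n\ge2$, the word $x$ labels paths starting at both $q$ and $qd$, where $d=\bar x$. Let its first letter have type $v$. Equality of the two edge labels gives $d\in\bar A_{\operatorname{lk}v}$. This holds for either orientation, since $v$ centralizes $\bar A_{\operatorname{lk}v}$. In particular $d$ commutes with $v$, so the next vertices of the two paths again differ by right multiplication by $d$. Continuing along $x$, we find that $d\in\bar A_{\operatorname{lk}v}$ for all $v\in\Delta_0$. By (12), $d\in\bar A_{\Delta_0^\perp}\cap\bar A_{\Delta_0}=1$.

So $x$ labels a closed path at $q$ in the subcomplex $Y$, and $g'xg'^{-1}\in H$. Finally, $g^{-1}g'$ centralizes $w$, and hence centralizes $x$ by Lemma 5.1. Therefore $gxg^{-1}\in H$, and $H$ is saturated. ∎

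## 7. Proof of Theorem C

By [A], the given group has a finite-index subgroup $G$ that is compact special and fibred. Write $G=N\rtimes\langle t\rangle$, with $N$ a closed surface group. The eigenvalues of $t$ on $H_1(N;\mathbb C)$ generate a finitely generated subgroup $E\le\mathbb C^\times$. Choose a prime $p$ such that $E$ has no element of order $p$, and put
$$H=N\rtimes\langle t^p\rangle.$$
This group is compact special. Let $s\in H^{\mathbb Q}$ be the $p$th root of $t^p$. Choose $1\ne a\in N$, put $b=tat^{-1}\in N$, and consider
$$w=sas^{-1}b^{-1}\in H^{\mathbb Q}.$$

**The element $w$ is nontrivial.** The centralizer of $t^p$ in $G$ is cyclic and contains $t$, so it equals $\langle t\rangle$. Thus $\langle t^p\rangle$ is maximal abelian in $H$. Since $H$ is torsion-free hyperbolic, its maximal abelian subgroups are malnormal. For a torsion-free group with this property and a maximal abelian subgroup $Z$, the amalgam $H*_ZZ^{\mathbb Q}$ embeds in $H^{\mathbb Q}$ ([MR, Theorem 8]; see also [J, §5.4]). For $Z=\langle t^p\rangle$, the word $w$ is reduced in this amalgam. So $w\neq1$.

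**It dies in every torsion-free nilpotent quotient.** Let $f\colon H^{\mathbb Q}\to U$ be such a quotient, of class $c$. Then $U$ is divisible and corresponds to a rational nilpotent Lie algebra $\mathfrak u$. Let $\mathfrak n$ be the rational Malcev Lie algebra of $N/\gamma_{c+1}N$, and let $\tau$ be the automorphism induced by $t$. The induced map $f_*\colon\mathfrak n\to\mathfrak u$ satisfies
$$f_*\tau^p=(\operatorname{Ad}f(s))^pf_*.$$

Decompose $\mathfrak n=\mathfrak n_1\oplus\mathfrak n_2$ into $\tau$-invariant subspaces on which $\tau^p-1$ is nilpotent and invertible, respectively. Since $\operatorname{Ad}f(s)$ is unipotent, $f_*$ kills $\mathfrak n_2$.

The Lie algebra $\mathfrak n$ is generated by lifts of its abelianization, so all eigenvalues of $\tau$ lie in $E$. Those on $\mathfrak n_1$ are $p$th roots of unity, and hence equal $1$. Thus $\tau|_{\mathfrak n_1}$ and $\operatorname{Ad}f(s)$ are both recovered from their $p$th powers by the binomial series with exponent $1/p$.

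It follows that $f_*\tau=\operatorname{Ad}f(s)\,f_*$ on all of $\mathfrak n$. Hence $f(b)=f(s)f(a)f(s)^{-1}$, and $f(w)=1$. ∎

## References

[A] I. Agol, *The virtual Haken conjecture*, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

[B] G. Baumslag, *Some aspects of groups with unique roots*, Acta Math. 104 (1960).

[CDK] M. Casals-Ruiz, A. Duncan and I. Kazachkov, *Limit groups over coherent right-angled Artin groups*, arXiv:2009.01899.

[Dr] C. Droms, *Graph groups*, Ph.D. thesis, Syracuse University, 1983.

[DK] G. Duchamp and D. Krob, *The lower central series of the free partially commutative group*, Semigroup Forum 45 (1992).

[HW] F. Haglund and D. Wise, *Special cube complexes*, Geom. Funct. Anal. 17 (2008).

[J] A. Jaikin-Zapirain, *Free $\mathbb Q$-groups are residually torsion-free nilpotent*, arXiv:2212.00402.

[JM] A. Jaikin-Zapirain and I. Morales, *Parafree graphs of groups with cyclic edge groups*, arXiv:2110.11655.

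[Mi] A. Minasyan, *Hereditary conjugacy separability of right angled Artin groups and its applications*, Groups Geom. Dyn. 6 (2012).

[MR] A. Myasnikov and V. Remeslennikov, *Exponential groups 2: extensions of centralizers and tensor completion of CSA-groups*, Internat. J. Algebra Comput. 6 (1996).

[S] H. Servatius, *Automorphisms of graph groups*, J. Algebra 126 (1989).
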